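\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\real}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Semiclassical wavepackets for the Schr\"odinger-Poisson equation:\\ a short proof by self-confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the attractive one-dimensional Schr\"odinger-Poisson equation with initial data localized in position and momentum. Athanassoulis proved that the Wigner transform of the solution stays near a freely moving Dirac mass, with an error growing linearly in time. We give a shorter proof, based on the remark that the energy relative to the center of mass controls the spread in position as well as the spread in momentum. Once the wavepacket is narrow compared with the coupling constant, this gives his estimate with a smaller constant and with no growth in time. For the remaining parameters the estimate as printed can fail, because of a lost numerical factor, and we prove it in corrected form. His results on power nonlinearities follow too, again with corrected constants.
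\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Solutions of the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\e\partial_t\psi+\frac{\e^2}{2}\Delta\psi-V\psi=0,\qquad \psi(t=0)=\psi_0\in H^1(\R^n),\qquad \|\psi_0\|_{L^2}=1,
\end{equation}
where $V$ depends on $|\psi|^2$, oscillate rapidly as $\e\to0$. Their distribution in position and momentum is recorded by the Wigner transform
\[
W^\e[\psi](x,k)=\int e^{-2\pi i k\cdot y}\,\psi\Big(x+\frac{\e y}{2}\Big)\,\overline{\psi}\Big(x-\frac{\e y}{2}\Big)\,dy ,
\]
whose weak limits are called Wigner measures \cite{GMMP,LP}. Our main concern is the Schr\"odinger-Poisson nonlinearity
\begin{equation}\label{eq:sp}
n=1,\qquad V(x,t)=\frac b2\int|x-y|\,|\psi(y,t)|^2\,dy .
\end{equation}

Zhang, Zheng \& Mauser \cite{ZZM} showed that Wigner measures of the one-dimensional Schr\"odinger-Poisson equation are weak solutions of the Vlasov-Poisson equation. Such solutions need not be unique, so this does not identify the limit. For coherent states and related nonlinearities one can approximate $\psi$ itself, on logarithmic or shorter timescales \cite{CC,CF}. Athanassoulis \cite{Ath} identified the limit for \eqref{eq:sp} with $b>0$, assuming only that the initial variances in position and momentum tend to zero: it is a Dirac mass in uniform motion. His proof, the only one known to us, passes to a moving frame, bounds the kinetic energy, propagates the second spatial moment, and concludes with a Taylor expansion of the Fourier transform of $W^\e$.

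That proof discards the potential energy at time $t$, using only its sign. Here we keep it. Although $b>0$ is called defocusing in \cite{Ath}, the force it produces is attractive, and by Jensen's inequality the potential energy dominates the mean distance to the center of mass. A single conserved quantity therefore localizes the solution in both variables, for all time.

The norm in which the result is measured, the energy bound on the momentum spread, and the idea of estimating $W^\e$ on the Fourier side are all taken from \cite{Ath}. The confining character of \eqref{eq:sp} is known in other contexts. It produces the ground states of Choquard \& Stubbe \cite{CS}, and Masaki \cite{Mas1,Mas2} constructs solutions by viewing a growing interaction as an external potential plus a remainder. Using conserved quantities as Lyapunov functionals is standard for solitons \cite{Wei}, including in the semiclassical limit \cite{BJ}. Our contribution is to apply this point of view to the wavepacket theorem.

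Section \ref{sec:main} contains the statements and compares them with \cite{Ath}. Sections \ref{sec:frame} and \ref{sec:back} collect standard facts, and the proofs are in Section \ref{sec:proofs}. All references to \cite{Ath} concern its arXiv text.

\subsection{Notations and Definitions}

We write $\widehat f(\xi)=\int e^{-2\pi i\xi\cdot x}f(x)\,dx$, $\langle f,g\rangle=\int f\overline g$ and $\|f\|=\|f\|_{L^2}$. The momentum operator $P=\frac{\e}{2\pi i}\nabla$ is the Fourier multiplier $\e\xi$. We set $\Sigma=\{f\in H^1:\ |x|^{1/2}f\in L^2\}$. The dependence of $\psi$ and $\psi_0$ on $\e$ is not displayed.

\begin{definition}
For $\psi\in\Sigma$ with $\|\psi\|=1$, let $\rho=|\psi|^2$. The means and standard deviations of position and momentum are
\[
\mu_x=\int x\rho\,dx,\qquad \mu_k=\langle P\psi,\psi\rangle,\qquad
\sigma_x=\|(x-\mu_x)\psi\|,\qquad \sigma_k=\|(P-\mu_k)\psi\| ,
\]
where $\sigma_x$ may be infinite. The mean absolute deviation of position is
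\[
m=\int|x-\mu_x|\,\rho\,dx\leqslant\sigma_x .
\]
\end{definition}

Along a solution of \eqref{eq:nls} we write $m(t)$, $\sigma_k(t)$ and so on, and we put $x_0=\mu_x(0)$, $k_0=\mu_k(0)$. The quantity to be estimated is
\[
d(t)=\big\|W^\e[\psi(t)]-\delta(x-x_0-2\pi tk_0,\;k-k_0)\big\|_{A^{-1}} ,
\]
with the norm of Definition \ref{def:A}.

\section{Statement of the main results}\label{sec:main}

\subsection{Wigner measures for wavepackets}

\begin{theorem}[$1$-dimensional Schr\"odinger-Poisson equation]\label{thm:sp}
Let $\psi$ solve \eqref{eq:nls}, \eqref{eq:sp} with $\e,b>0$ and $\psi_0\in\Sigma$. Assume that $\sigma_x(0)<\eta$ and $\sigma_k(0)<\eta$. Then for every $t\in\R$
\begin{align}
d(t)&<\sqrt{6b\eta} &&\text{if }\ \eta\leqslant \frac{b}{8\pi^2},\label{eq:unif}\\
d(t)&<2\pi\eta+(1+2\pi|t|)\sqrt{4\pi^2\eta^2+b\eta} &&\text{for all }\ b,\eta>0.\label{eq:all}
\end{align}
\end{theorem}

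This is proved in Section \ref{sec:pfsp}.

Under the same hypotheses, for Schwartz data and $t\geqslant0$, Theorem 2.1 of \cite{Ath} states that
\begin{equation}\label{eq:printed}
d(t)<2\pi(1+t)\Big[\eta+\sqrt{\frac{b\eta}{2\pi}}\,\Big]=(1+t)\big(2\pi\eta+\sqrt{2\pi b\eta}\,\big).
\end{equation}
Since $6<2\pi$, estimate \eqref{eq:unif} implies \eqref{eq:printed}, even without the factor $1+t$, whenever $\eta\leqslant b/(8\pi^2)$. This covers the semiclassical limit of every family of wavepackets, where $b$ is fixed and $\eta\to0$.

When $b$ is very small compared with $\eta$, inequality \eqref{eq:printed} is false; see Observation \ref{obs}. The cause is a slip in Section 5.1 of \cite{Ath}, where the moment bound is rewritten with $\sigma_k$ in place of $\|\e\nabla u\|=2\pi\sigma_k$. With all numerical factors restored, the argument there gives
\[
d(t)<2\pi\eta+(1+2\pi t)\big(2\pi\eta+\sqrt{b\eta}\,\big),
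\]
which follows from \eqref{eq:all}. Also, for $\eta>b/(8\pi^2)$ the square root in \eqref{eq:all} is less than $2\pi\sqrt3\,\eta$, and $2\pi\sqrt3<11$. So Theorem \ref{thm:sp} gives \eqref{eq:printed} for all parameters once the first $\eta$ in the square bracket is replaced by $11\eta$.

The factor $1+t$ also disappears from Corollary 2.2 of \cite{Ath}:

\begin{corollary}[Squeezed states]
Fix $b>0$, $0<\beta<1$, and $a\in\mathcal S(\R)$ of unit mass with zero mean position and momentum. The solution of \eqref{eq:nls}, \eqref{eq:sp} with $\psi_0=\e^{-\beta/2}a\big(\frac{x-x_0}{\e^\beta}\big)e^{2\pi ik_0(x-x_0)/\e}$ satisfies
\[
\sup_{t\in\R}d(t)=O\big(\e^{\beta/2}+\e^{(1-\beta)/2}\big)\qquad\text{as }\e\to0 .
\]
\end{corollary}

Indeed $\sigma_x(0)=O(\e^\beta)$ and $\sigma_k(0)=O(\e^{1-\beta})$ by scaling, so \eqref{eq:unif} applies for small $\e$.

\medskip

For completeness we also treat power nonlinearities. For $0<\sigma<2/(n-2)_+$, let $C_*$ be the best constant in the Gagliardo-Nirenberg inequality
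\begin{equation}\label{eq:gn}
\int|f|^{2\sigma+2}\,dx\leqslant C_*\|\nabla f\|^{n\sigma},\qquad f\in H^1(\R^n),\quad\|f\|=1 .
\end{equation}

\begin{theorem}[Power nonlinearities]\label{thm:pow}
Let $\psi$ solve \eqref{eq:nls} with $V=b|\psi|^{2\sigma}$, $0<\sigma<2/(n-2)_+$, and $\psi_0\in\Sigma$. Assume that $\sigma_x(0)<\eta$ and $\sigma_k(0)<\eta$, and let
\[
\kappa=\frac{|b|}{\e^{n\sigma}}\,\frac{C_*(2\pi)^{n\sigma-2}}{2\sigma+2}.
\]
Then $d(t)<2\pi(1+c+2\pi c|t|)\,\eta$ for every $t\in\R$, in each of the following cases:
\begin{enumerate}
\item[(i)] $b>0$ and $\kappa\,\sigma_k(0)^{n\sigma}<\eta^2$, with $c=\sqrt5$;
\item[(ii)] $b<0$, $n\sigma=1$ and $\kappa<\eta$, with $c=2+\sqrt5$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:pfpow}. Condition (i) is the hypothesis of Theorem 2.3 of \cite{Ath}, and (ii) follows from the hypothesis of Theorem 2.5 there. Our constants are larger than those in the printed conclusion $d(t)<2\pi(3+2t)\eta$, but some increase is necessary.

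\begin{observation}[The printed constants]\label{obs}
There are $\e,\eta>0$ and a Gaussian $\psi_0$ with $\sigma_x(0),\sigma_k(0)<\eta$ for which \eqref{eq:printed} fails at $t=10$ for all small $b>0$. For the same data and $V=b|\psi|^2$, the bound $d(t)<2\pi(3+2t)\eta$ fails at $t=10$ for all small $|b|$.
\end{observation}

The example is in Section \ref{sec:pfobs}. It is not used in the proofs of the theorems.

\subsection{Idea of the proof}

\noindent{\bf Step 1: The energy confines the wavepacket.} Subtracting the kinetic energy of the center of mass from the total energy leaves a conserved quantity. After division by $2\pi^2$, it is within a factor $2$ of $\sigma_k^2+\frac{b}{8\pi^2}m$. Hence $m$ and $\sigma_k$ stay small forever.

\smallskip
\noindent{\bf Step 2: A first moment in position is enough.} The inequality $|e^{i\theta}-1|\leqslant|\theta|$ gives $d\leqslant2\pi\sqrt{m^2+\sigma_k^2}$. It matters that $m$ appears here, since the energy does not control $\sigma_x$.

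\smallskip
No change of frame is made, no second spatial moment is propagated, and $\widehat{W^\e}$ is never differentiated. For \eqref{eq:all} we add that $m$ changes at rate at most $2\pi\sigma_k$. This comes from the same identity that locates the center of mass.

\section{The functional framework}\label{sec:frame}

\begin{definition}[The spaces $A^{1}$ and $A^{-1}$ of \cite{Ath}]\label{def:A}
The space $A^1(\R^{2n})$ has the norm $\int(1+|Z|)\,|\widehat\phi(Z)|\,dZ$, where $Z=(X,K)$ is dual to $(x,k)$. Its dual space is $A^{-1}$.
\end{definition}

By the duality of $L^1$ and $L^\infty$, if $\widehat f$ is bounded and continuous then
\begin{equation}\label{eq:dual}
\|f\|_{A^{-1}}=\sup_Z\frac{|\widehat f(Z)|}{1+|Z|}.
\end{equation}
This applies to Dirac masses. It also applies to Wigner transforms of $L^2$ functions, because Fourier inversion in $k$ gives the classical formula (see \cite{Fol})
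\begin{equation}\label{eq:amb}
\widehat{W^\e[\psi]}(X,K)=\int e^{-2\pi iX\cdot x}\,\psi\Big(x-\frac{\e K}{2}\Big)\,\overline\psi\Big(x+\frac{\e K}{2}\Big)\,dx .
\end{equation}

\section{Background results}\label{sec:back}

\subsection{Well-posedness and conservation laws}

The only external input is the standard Cauchy theory. The change of variable $t\mapsto\e t$ reduces it to the case $\e=1$.

\begin{theorem}[Well-posedness]\label{thm:wp}
(a) \cite[Theorem 1.6]{Mas1} For $\psi_0\in\Sigma$, problem \eqref{eq:nls}, \eqref{eq:sp} has a unique global solution $\psi\in C(\R;\Sigma)$. It conserves the mass $\|\psi\|^2$ and the energy\footnote{The potential energy is $\frac12\int V\rho$, since its derivative $\int V\partial_t\rho$ cancels that of the kinetic energy. The arXiv text of \cite{Mas1}, whose numbering we use, omits this factor $\frac12$ in the displayed formula.}
\[
\frac{\e^2}{2}\|\nabla\psi\|^2+\frac b4D,\qquad D=\iint|x-y|\,\rho(x)\rho(y)\,dx\,dy .
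\]
(b) \cite[Chapters 4 and 6]{Caz}, \cite[Chapter 3]{Tao} Let $V=b|\psi|^{2\sigma}$, with $b>0$ and $0<\sigma<2/(n-2)_+$, or with $b<0$ and $0<\sigma<2/n$. If $x\psi_0\in L^2$, then \eqref{eq:nls} has a unique solution $\psi\in C(\R;H^1)$, and $x\psi\in C(\R;L^2)$. It conserves the mass, the momentum $\mu_k$, and the energy $\frac{\e^2}{2}\|\nabla\psi\|^2+\frac{b}{\sigma+1}\int\rho^{\sigma+1}$.
\end{theorem}

Momentum is conserved in case (a) too, because the force between two points is odd:\footnote{To justify the first equality, note that $\psi\in C^1(\R;\Sigma')$ by the equation, so $i\e\frac{d}{dt}\langle\psi(\cdot+h),\psi\rangle=\langle(V(\cdot+h)-V)\psi(\cdot+h),\psi\rangle$. Integrate in time, divide by $h$, and let $h\to0$, using $|\partial_xV|\leqslant |b|/2$.}
\[
\frac{d\mu_k}{dt}=-\frac1{2\pi}\int\rho\,\partial_xV\,dx=-\frac{b}{4\pi}\iint\operatorname{sign}(x-y)\,\rho(x)\rho(y)\,dx\,dy=0 .
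\]
In both cases, therefore, $\mu_k(t)=k_0$ and the kinetic energy is
\begin{equation}\label{eq:kin}
\frac{\e^2}{2}\|\nabla\psi(t)\|^2=2\pi^2\big(|k_0|^2+\sigma_k(t)^2\big).
\end{equation}

\subsection{Transport of mass}

\begin{lemma}[Center of mass and rate of spreading]\label{lm:mass}
The solutions in Theorem \ref{thm:wp} satisfy
\[
\mu_x(t)=x_0+2\pi tk_0,\qquad m(t)\leqslant m(0)+2\pi|t|\sup_\tau\sigma_k(\tau).
\]
\end{lemma}

\noindent{\bf Proof:} Since $V$ is real, $\partial_t\rho+2\pi\operatorname{div}\real(\overline\psi P\psi)=0$. With $q(t)=x_0+2\pi tk_0$, this gives
\[
\frac{d}{dt}\int\phi(x-q(t))\,\rho\,dx=2\pi\real\int\nabla\phi(x-q(t))\cdot\overline\psi\,(P-k_0)\psi\,dx
\]
for real test functions $\phi$. As $\psi\in C(\R;\Sigma)$, the time-integrated identity extends to Lipschitz $\phi$ by dominated convergence. For $\phi(x)=x_j$ the right side vanishes, so $\mu_x(t)=q(t)$. For $\phi(x)=|x|$ the left side is then $m'(t)$, and the right side has modulus at most $2\pi\sigma_k(t)$ by Cauchy-Schwarz. \qed

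\section{Proof of the main results}\label{sec:proofs}

By Section \ref{sec:back}, the Dirac mass in the definition of $d(t)$ sits at $(\mu_x(t),\mu_k(t))$. Lemma \ref{lm:conc} below, which involves no dynamics, therefore gives
\begin{equation}\label{eq:d}
d(t)\leqslant2\pi\sqrt{m(t)^2+\sigma_k(t)^2}\leqslant2\pi\big(m(t)+\sigma_k(t)\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sp}}\label{sec:pfsp}

Since $\rho$ is a probability density with mean $\mu_x$,
\[
|x-\mu_x|=\Big|\int(x-y)\rho(y)\,dy\Big|\leqslant\int|x-y|\rho(y)\,dy\leqslant|x-\mu_x|+m .
\]
Integrating against $\rho(x)$ gives the classical symmetrization inequality $m\leqslant D\leqslant2m$.

Put $\lambda=b/(8\pi^2)$. By \eqref{eq:kin} the energy equals $2\pi^2(k_0^2+\sigma_k^2+\lambda D)$, so $\sigma_k^2+\lambda D$ is conserved. As $m(0)\leqslant\sigma_x(0)<\eta$, we obtain for all $t$
\begin{equation}\label{eq:key}
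\sigma_k(t)^2+\lambda m(t)\;\leqslant\;\sigma_k(t)^2+\lambda D(t)\;=\;\sigma_k(0)^2+\lambda D(0)\;<\;\eta^2+2\lambda\eta .
\end{equation}

If $\eta\leqslant\lambda$, the right side is at most $3\lambda\eta$. Then $m(t)<3\eta$ and $\sigma_k(t)^2<3\lambda\eta$, so \eqref{eq:d} yields
\[
d(t)^2<4\pi^2(9\eta^2+3\lambda\eta)\leqslant48\pi^2\lambda\eta=6b\eta .
\]
This is \eqref{eq:unif}.

For arbitrary $\eta$, \eqref{eq:key} gives $\sigma_k(t)<s:=\sqrt{\eta^2+2\lambda\eta}$, and Lemma \ref{lm:mass} gives $m(t)<\eta+2\pi|t|s$. Since $2\pi s=\sqrt{4\pi^2\eta^2+b\eta}$, inserting these bounds in \eqref{eq:d} proves \eqref{eq:all}. \qed

\subsection{Proof of Theorem \ref{thm:pow}}\label{sec:pfpow}

Let $U=\frac{|b|}{2\pi^2(\sigma+1)}\int\rho^{\sigma+1}$. By \eqref{eq:kin}, the quantity $\sigma_k^2+\operatorname{sign}(b)\,U$ is conserved. The gradient of $e^{-2\pi ik_0\cdot x/\e}\psi$ has norm $2\pi\sigma_k/\e$, so \eqref{eq:gn} applied to this function gives $U\leqslant4\kappa\sigma_k^{n\sigma}$. Hence
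\[
\text{(i)}\quad\sigma_k(t)^2\leqslant\sigma_k(0)^2+U(0)<5\eta^2,\qquad\quad
\text{(ii)}\quad\sigma_k(t)^2\leqslant\sigma_k(0)^2+U(t)<\eta^2+4\eta\,\sigma_k(t).
\]
In each case $\sigma_k(t)<c\eta$. Lemma \ref{lm:mass} gives $m(t)<(1+2\pi c|t|)\eta$, and \eqref{eq:d} finishes the proof. \qed

\subsection{Proof of Observation \ref{obs}}\label{sec:pfobs}

Take $n=1$, $r=10^{-4}$, $\e=4\pi r^2$, $\eta=1.1\,r$ and $\psi_0=(2\pi r^2)^{-1/4}e^{-x^2/(4r^2)}$. Then $x_0=k_0=0$ and $\sigma_x(0)=\sigma_k(0)=r$. The additional smallness conditions for power nonlinearities, here and in \cite{Ath}, hold for small $|b|$. Let $\varphi$ solve \eqref{eq:nls} with $V=0$. Its density at $t=10$ is a centered Gaussian with standard deviation $R=r\sqrt{1+400\pi^2}$.

The $L^2$ estimate for the equation satisfied by $\psi-\varphi$ gives
\[
\|\psi(10)-\varphi(10)\|\leqslant\frac1\e\int_0^{10}\|V\varphi\|\,dt .
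\]
Here $|V|\leqslant\frac b2(|x|+m(t))$ for \eqref{eq:sp}, and $|V|\leqslant|b|\,\|\partial_x\psi\|=2\pi|b|\sigma_k(t)/\e$ in the cubic case. The preceding proofs bound $m$ and $\sigma_k$ on $[0,10]$ uniformly for small $|b|$. Thus $\psi(10)\to\varphi(10)$ in $L^2$ as $b\to0$. Evaluating \eqref{eq:dual} and \eqref{eq:amb} at $Z=(\frac1{4R},0)$, we find
\[
\liminf_{b\to0}d(10)\geqslant\frac{4R\,(1-e^{-\pi^2/8})}{1+4R}>170\,r>150\,\eta .
\]
At $t=10$ the right side of \eqref{eq:printed} tends to $22\pi\eta$, and $2\pi(3+2t)\eta=46\pi\eta$. Both are less than $150\,\eta$. \qed

\subsection{The concentration estimate}

The following lemma sharpens Corollary 5.2 of \cite{Ath}, where the bound is $2\pi(\sigma_x+\sigma_k)$.

\begin{lemma}[Concentration of Wigner transforms]\label{lm:conc}
If $\psi\in\Sigma$ and $\|\psi\|=1$, then
\[
\big\|W^\e[\psi]-\delta(x-\mu_x,k-\mu_k)\big\|_{A^{-1}}\leqslant2\pi\sqrt{m^2+\sigma_k^2}.
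\]
\end{lemma}

\noindent{\bf Proof:} Fix $Z=(X,K)$ and consider the unitary operators $M=e^{-2\pi iX\cdot(x-\mu_x)}$ and $T=e^{-\pi iK\cdot(P-\mu_k)}$. Explicitly, $T^{\pm1}\psi(x)=e^{\pm\pi iK\cdot\mu_k}\psi(x\mp\e K/2)$. The Dirac mass has Fourier transform $\widehat\delta(Z)=e^{-2\pi i(X\cdot\mu_x+K\cdot\mu_k)}$, so \eqref{eq:amb} reads $\widehat{W^\e[\psi]}(Z)=\widehat\delta(Z)\,\langle MT\psi,T^{-1}\psi\rangle$. Replacing $T\psi$ and then $T^{-1}\psi$ by $\psi$, we get
\begin{align*}
\big|\widehat{W^\e[\psi]}(Z)-\widehat\delta(Z)\big|
&\leqslant\|T\psi-\psi\|+\|T^{-1}\psi-\psi\|+|\langle(M-1)\psi,\psi\rangle|\\
&\leqslant\pi|K|\sigma_k+\pi|K|\sigma_k+2\pi|X|m\;\leqslant\;2\pi|Z|\sqrt{m^2+\sigma_k^2}.
\end{align*}
Each of the three terms was bounded by $|e^{i\theta}-1|\leqslant|\theta|$, after Plancherel's theorem for the first two. Now apply \eqref{eq:dual}. \qed

\end{document}
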